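\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cluster}{Cluster}

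\title{Denseness of $g$-vector cones in finite mutation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the classification of skew-symmetrizable cluster algebras with dense $g$-vector fans. For a connected mutation-finite exchange matrix of size $n\ge3$, the closure of the union of the $g$-vector cones is a half-space for once-punctured closed orbifolds and for type $X_7$, and is $\bR^n$ in all other cases. For types $X_6$ and $X_7$, this was conjectured by Plamondon and Yurikusa. We also show that the cones contain every vector of the closure which is not orthogonal to a nonzero non-negative integer vector. Thus the part of the closure that they miss has measure zero. Its Hausdorff dimension is exactly $n-1$ outside finite type.
\end{abstract}
\maketitle

\section{Introduction}

A cluster algebra \cite{FZ02} is built from a skew-symmetrizable integer matrix by a recursive procedure called mutation. The procedure produces its generators, the cluster variables, in overlapping sets called clusters. Much of its combinatorics is recorded by the $g$-vectors of the cluster variables \cite{FZ07}.

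Fix a skew-symmetrizable $n\times n$ integer matrix $B$. We write $\cluster B$ for the set of clusters of the cluster algebra $\cA(B)$ with principal coefficients, and $g(x)\in\bZ^n$ for the $g$-vector of a cluster variable $x$. Put
\[
C(\bx):=\sum_{x\in\bx}\bR_{\ge0}\,g(x),\qquad \cF(B):=\bigcup_{\bx\in\cluster B}C(\bx).
\]
The $g$-vector cones $C(\bx)$ are the maximal cones of a fan \cite{GHKK18}. This fan is complete precisely in finite type \cite{Re14,Y25}. The following is known about the closure of its support $\cF(B)$.
\begin{itemize}
\item It is $\bR^n$ in affine type \cite{RS18} and in types $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$ \cite{PY23}.
\item For marked surfaces \cite{Y20} and weighted orbifolds \cite{Y23b}, it is a half-space in the once-punctured closed case, and $\bR^n$ otherwise.
\item It is contained in a half-space in type $X_7$ \cite{Se14}.
\item It is not $\bR^n$ if $B$ is mutation-infinite \cite{PY23,Y23a}.
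\end{itemize}
Rank $2$ is well understood, so the classification of mutation-finite matrices \cite{FeST12a,FeST12b,FeST12c} leaves six types:
\[
X_6,\quad X_7,\quad F_4^{(*,+)},\quad F_4^{(*,*)},\quad G_2^{(*,+)},\quad G_2^{(*,*)}.
\]
The first two are the subject of \cite[Conjecture 1.3]{PY23}. We settle all six, and we strengthen the denseness statement in every type, including weighted orbifolds.

We call $B$ \emph{tame} if $|b'_{ij}b'_{ji}|\le4$ for all $i,j$ and all matrices $(b'_{ij})$ mutation equivalent to $B$. For connected $B$ with $n\ge3$, this is the same as being mutation-finite \cite{FeST12b}. We say that $B$ is of \emph{half-space type} if its diagram is of type $X_7$, or comes from a triangulated orbifold (possibly without orbifold points) with empty boundary and exactly one puncture. Such matrices are tame.

\begin{theorem}\label{thm:closure}
Let $B$ be a connected skew-symmetrizable $n\times n$ matrix.
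\begin{enumerate}
\item If $B$ is tame and not of half-space type, then $\overline{\cF(B)}=\bR^n$.
\item If $B$ is of half-space type, then $\overline{\cF(B)}=\{v\in\bR^n\mid\langle w,v\rangle\ge0\}$ for some $w\in\bZ_{>0}^n$. In type $X_7$, the vector $w$ spans the kernel of $B$.
\item If $B$ is not tame, then $\overline{\cF(B)}$ is not convex.
\end{enumerate}
\end{theorem}

Denseness alone does not place any given vector in a cone, and it allows the cones to miss a set of positive measure. Our second result addresses both points. We call $v\in\bR^n$ \emph{general} if $\langle d,v\rangle\neq0$ for all nonzero $d\in\bZ_{\ge0}^n$. For instance, $v$ is general if its coordinates are linearly independent over $\mathbb{Q}$.

\begin{theorem}\label{thm:general}
Let $B$ be a connected tame $n\times n$ matrix.
\begin{enumerate}
\item Every general vector of $\overline{\cF(B)}$ lies in the interior of a $g$-vector cone. In particular, $\overline{\cF(B)}\setminus\cF(B)$ has Lebesgue measure zero.
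\item If $B$ is not of finite type, then $\overline{\cF(B)}\setminus\cF(B)$ has Hausdorff dimension $n-1$.
\end{enumerate}
\end{theorem}

For acyclic matrices of affine type, this follows from the description of the complement by Reading and Speyer \cite{RS18}. As applications, we obtain a summation formula over all clusters (Corollary \ref{cor:sum}) and a version for Jacobian algebras (Corollary \ref{cor:Jacobian}).

The proofs in \cite{Y20,Y23b,PY23} approximate each lattice point by $g$-vector cones, using Dehn twists or twist functors. We instead locate the boundary of $\overline{\cF(B)}$. Define the \emph{limit set} $Z(B)$ to be the set of all limits
\begin{equation}\label{eq:Z}
\lim_{m\to\infty}\sum_{x\in\bx_m}a_{x,m}\,g(x),\quad\text{where }\bx_m\in\cluster B,\quad a_{x,m}\ge0,\quad \max_{x\in\bx_m}a_{x,m}\to0.
\end{equation}
The next result, which does not assume tameness, allows an induction on $n$.

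\begin{theorem}\label{thm:reduction}
Let $n\ge2$. Suppose that $\cF(B')$ contains all general vectors of $\bR^{n-1}$ whenever $B'$ is a principal submatrix of size $n-1$ of a matrix mutation equivalent to $B$. Then the boundary of $\overline{\cF(B)}$ is contained in $Z(B)$, and every general vector of $\overline{\cF(B)}\setminus Z(B)$ belongs to $\cF(B)$.
\end{theorem}

Theorem \ref{thm:reduction} is modelled on Asai's work in $\tau$-tilting theory \cite{A21,A22}. The open sets in its proof correspond to his neighborhoods of presilting cones, and $Z(B)$ plays the role of his purely non-rigid region. He and Le \cite{HL26} identify that region with the kernel of the Cartan matrix for tame weakly symmetric algebras satisfying a boundedness condition. Our proof of Theorem \ref{thm:reduction} uses no categorification, so it applies to all skew-symmetrizable matrices. The proofs of Theorems \ref{thm:closure} and \ref{thm:general} rely on the classification of mutation-finite matrices, and take the known closures for finite type, affine type and orbifolds as input.

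The paper has three further sections. Section \ref{sec:boundary} collects the facts on $g$-vectors that we need and proves Theorem \ref{thm:reduction}. Section \ref{sec:limit} shows that $Z(B)$ is small for every tame matrix. Section \ref{sec:dense} deduces Theorems \ref{thm:closure} and \ref{thm:general} and gives the applications.

\section{The boundary of the closure of a $g$-vector fan}\label{sec:boundary}

\subsection{Cluster algebras}

We follow the conventions of \cite{FZ07}. The seeds of $\cA(B)$ are indexed by the vertices $t$ of the $n$-regular tree. The root $t_0$ carries the initial cluster $(x_1,\ldots,x_n)$ and the coefficients $y_1,\ldots,y_n$. At a vertex $t$ we have the exchange matrix $B_t=(b_{ij;t})$, the cluster $\bx_t=(x_{1;t},\ldots,x_{n;t})$, the $c$-vectors $c_{j;t}$, and the matrix $G_t$ with columns $g_{j;t}=g(x_{j;t})$.

Put $[a]_+=\max(a,0)$. For $J\subseteq\{1,\ldots,n\}$, let $B_J$ be the principal submatrix and $\pi_J\colon\bR^n\to\bR^J$ the coordinate projection. A vector is \emph{sign-coherent} if it is nonzero and its entries are all non-negative or all non-positive. The \emph{diagram} of $B$ records the signs of the $b_{ij}$ and the products $|b_{ij}b_{ji}|$, and $B$ is \emph{connected} if its diagram is. If $B$ is block diagonal, then $\cF(B)$ is the product of the corresponding sets for the blocks.

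\begin{theorem}[\cite{FZ07,GHKK18,NZ12}]\label{thm:basic}
\leavevmode
\begin{enumerate}
\item We have $G_t\in GL_n(\bZ)$ and $G_tB_t=B\,(c_{1;t},\ldots,c_{n;t})$. The rows of $G_t$ are sign-coherent. The vector $c_{j;t}$ and the $j$-th row of $G_t^{-1}$ are sign-coherent with the same sign.
\item Each cluster variable $x$ lies in $\bZ[x_1^{\pm1},\ldots,x_n^{\pm1},y_1,\ldots,y_n]$ and specializes to the monomial $\bx_{t_0}^{g(x)}$ at $y_1=\cdots=y_n=0$. Distinct cluster variables have distinct $g$-vectors, and the cones of distinct clusters have disjoint interiors.
\item Let $t'$ be adjacent to $t$ in direction $k$, and let $\varepsilon$ be the sign of $c_{k;t}$. Then
\[
g_{k;t'}=-g_{k;t}+\sum_i[-\varepsilon b_{ik;t}]_+g_{i;t},\quad c_{k;t'}=-c_{k;t},\quad c_{j;t'}=c_{j;t}+[\varepsilon b_{kj;t}]_+c_{k;t}\quad(j\ne k).
\]
\item Moving the root in direction $k$ changes all $g$-vectors by the map $\eta_k^B\colon\bR^n\to\bR^n$, where
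\[
\eta_k^B(v)_k=-v_k,\qquad \eta_k^B(v)_i=v_i+[b_{ik}]_+[v_k]_+-[-b_{ik}]_+[-v_k]_+\quad(i\neq k).
\]
\end{enumerate}
\end{theorem}

Let $\eta_t=\eta_t^B$ be the composite of the maps in (4) along the path from $t_0$ to $t$. It is a bi-Lipschitz homeomorphism which permutes the rational rays, and $\eta_t(\cF(B))=\cF(B_t)$. By sign-coherence, it is linear on each $g$-vector cone. Thus $v\in C(\bx_t)$ if and only if $\eta_t(v)\in\bR^n_{\ge0}$, and in this case $v=G_t\eta_t(v)$. Sign-coherence also gives
\begin{equation}\label{eq:norm}
\Bigl\|\sum_ia_ig_{i;t}\Bigr\|_1=\sum_ia_i\|g_{i;t}\|_1\qquad(a_1,\ldots,a_n\ge0).
\end{equation}

\begin{theorem}\label{thm:completion}
Let $S$ be a subset of a cluster.
\begin{enumerate}
\item \cite[Theorem 10]{CL20} Any two clusters containing $S$ are connected by mutations which do not exchange elements of $S$.
\item \cite[Section 4]{CGY23} There is a vertex $t$, called a \emph{Bongartz completion} of $S$, such that $S\subseteq\bx_t$ and $c_{j;t}$ is non-negative whenever $x_{j;t}\notin S$.
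\item \cite[Theorem 8]{CL20} For every $J$, we have $\pi_J(\cF(B))\subseteq\cF(B_J)$.
\end{enumerate}
\end{theorem}

Part (3) is the geometric form of the enough $g$-pairs property.

\subsection{Stars}

For a subset $S$ of a cluster, its \emph{star} $\St(S)$ is the union of the cones $C(\bx)$ with $S\subseteq\bx$. The first lemma is the cluster analogue of $\tau$-tilting reduction (cf.\ \cite{A21,CGY23}).

\begin{lemma}\label{lem:link}
Let $t$ be a Bongartz completion of $S$, and put $J=\{j\mid x_{j;t}\notin S\}$, $B'=(B_t)_J$ and $p=\pi_JG_t^{-1}$. Then the $g$-vectors of $\cA(B')$ are the vectors $p(g(x))$, where $x\notin S$ and $S\cup\{x\}$ is contained in a cluster, and $p(\St(S))=\cF(B')$. Moreover, $p$ sends general vectors to general vectors.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:completion}(1), the clusters containing $S$ are the $\bx_s$ with $s$ reached from $t$ in directions belonging to $J$. Let $c'_{j;s}$ and $g'_{j;s}$ be the $c$- and $g$-vectors of $\cA(B')$ with root $t$. The exchange matrix of $\cA(B')$ at $s$ is $(B_s)_J$. Let $M$ be the matrix with columns $c_{j;t}$ for $j\in J$. We claim that
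\[
c_{j;s}=Mc'_{j;s},\qquad p(g_{j;s})=g'_{j;s}\qquad(j\in J).
\]
This is clear for $s=t$. If it holds at $s$, then $c_{j;s}$ and $c'_{j;s}$ have the same sign, because $M$ is non-negative. Since $p(g_{i;s})=0$ for $i\notin J$, Theorem \ref{thm:basic}(3) gives the claim at the neighbors of $s$ in directions belonging to $J$. This proves the first two assertions.

By Theorem \ref{thm:basic}(1), the rows of $p$ are linearly independent non-negative integer vectors. So its transpose sends nonzero non-negative integer vectors to such vectors, and the last assertion follows.
\end{proof}

For $x\in\bx_t$ and $v\in\bR^n$, let $\lambda_{x,t}(v)$ be the coefficient of $g(x)$ when $v$ is written in the basis $g_{1;t},\ldots,g_{n;t}$.

\begin{lemma}\label{lem:convex}
The linear form $\lambda_{x,t}$ is non-negative on $\St(\{x\})$.
\end{lemma}

\begin{proof}
Let $x=x_{k;t}$, and let $x'$ belong to a cluster containing $x$. By Theorem \ref{thm:completion}(1), $x'$ is obtained from the seed at $t$ without mutating at $k$, so we may regard $x$ as frozen. Frozen variables occur with non-negative exponents in Laurent expansions \cite[Proposition 11.2]{FZ03}. Hence $x'$ is a finite sum
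\[
x'=\sum_{u\in\bZ^n,\ u_k\ge0}f_u\,\bx_t^u,\qquad f_u\in\bZ[y_1,\ldots,y_n].
\]
Setting $y_1=\cdots=y_n=0$ and using Theorem \ref{thm:basic}(2), we get $\bx_{t_0}^{g(x')}=\sum_uf_u(0)\,\bx_{t_0}^{G_tu}$. Therefore $g(x')=G_tu$ for some $u$ with $u_k\ge0$, that is, $\lambda_{x,t}(g(x'))\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}

For a cluster variable $x$, we define a concave function $\bR^n\to[-\infty,\infty)$ by
\[
\alpha_x(v):=\inf\{\lambda_{x,t}(v)\mid x\in\bx_t\}.
\]
Suppose that $x=x_{k;t}$ and
\begin{equation}\label{eq:expression}
v=a\,g(x)+\sum_{i\ne k}a_ig_{i;t},\qquad a\in\bR,\quad a_i\ge0.
\end{equation}
Lemma \ref{lem:convex} gives $\lambda_{x,s}(v)\ge a$ whenever $x\in\bx_s$, with equality for $s=t$. Hence $\alpha_x(v)=a$.

Let $p$ be the map of Lemma \ref{lem:link} for $S=\{x\}$. Its kernel is $\bR g(x)$. If $v$ is general, then so is $p(v)$, and the hypothesis gives $p(v)\in p(\St(\{x\}))$. Thus every general vector has an expression \eqref{eq:expression}. In particular, $\alpha_x$ is finite on a dense subset of $\bR^n$. The convex hull of such a subset is $\bR^n$, so the concave function $\alpha_x$ is finite everywhere, and therefore continuous.

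It follows that $U_x:=\{v\mid\alpha_x(v)>0\}$ is open. Its general vectors belong to $\cF(B)$ by \eqref{eq:expression}. They are dense in $U_x$, so $U_x$ is contained in the interior of $\overline{\cF(B)}$. Both assertions of the theorem will therefore follow from
\[
\overline{\cF(B)}\setminus Z(B)\subseteq\bigcup_xU_x.
\]

Let $v\notin Z(B)$ be the limit of vectors $v_m=\sum_{x\in\bx_m}a_{x,m}g(x)\in C(\bx_m)$. The numbers $\max_xa_{x,m}$ do not tend to $0$. After passing to a subsequence, there are $\epsilon>0$ and $z_m\in\bx_m$ with $a_{z_m,m}\ge\epsilon$. By \eqref{eq:norm}, the integer vectors $g(z_m)$ are bounded. So we may assume that $z_m=x$ does not depend on $m$. Then $\alpha_x(v_m)=a_{x,m}\ge\epsilon$, and $v\in U_x$ by continuity.\qed

\section{Limit sets of tame matrices}\label{sec:limit}

\subsection{Reduction to four families}

We will use the following form of \eqref{eq:Z}: a vector lies in $Z(B)$ if and only if it is the limit of a sequence $(v_m)$ such that, for some vertices $t_m$, the vectors $\eta_{t_m}(v_m)$ are non-negative and tend to $0$. In particular, $\eta_t(Z(B))=Z(B_t)$.

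\begin{lemma}\label{lem:Z}
\leavevmode
\begin{enumerate}
\item If the $g$-vectors of all cluster variables lie within a bounded distance of a linear subspace $V$, then $Z(B)\subseteq V$.
\item A vector of $Z(B)$ which lies on a rational line is not general.
\item If connected matrices $B$ and $B'$ have the same diagram, then $\cF(B')=P\cF(B)$ and $Z(B')=PZ(B)$ for a diagonal matrix $P$ with positive rational diagonal entries.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is immediate from \eqref{eq:Z}.

(2) A general vector on a rational line has no zero entry and no two entries of opposite signs. So it lies in the open positive or the open negative orthant. The set $Z(B)$ does not meet the interior of any $g$-vector cone, because a sequence converging to an interior point eventually lies in this cone only, and its coefficients have positive limits. This excludes the positive orthant. If $Z(B)$ meets the open negative orthant, then so does some $C(\bx_t)$. The rows of $G_t^{-1}$ are sign-coherent, so they are then all non-positive. Hence the open negative orthant lies in the interior of $C(\bx_t)$, a contradiction.

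(3) Take positive diagonal matrices $D$ and $D'$ such that $DB$ and $D'B'$ are skew-symmetric. The $(i,j)$-entry of $D^{1/2}BD^{-1/2}$ is $\operatorname{sgn}(b_{ij})|b_{ij}b_{ji}|^{1/2}$, and similarly for $B'$. Thus $B'=PBP^{-1}$ for some $P=\operatorname{diag}(p_1,\ldots,p_n)$ with $p_i>0$. Since $p_i/p_j=b'_{ij}/b_{ij}$ whenever $b_{ij}\neq0$, we can rescale $P$ to be rational. The mutation formulas give $B'_t=PB_tP^{-1}$ and $\eta_t^{B'}P=P\eta_t^B$, and the assertion follows.
\end{proof}

We recall unfoldings from \cite[Section 4]{FeST12b}. Let $\hat B$ be a skew-symmetric integer matrix indexed by a disjoint union $I_1\sqcup\cdots\sqcup I_n$ of non-empty sets. Suppose that each column of its $I_i\times I_j$ block has sum $b_{ij}$, and that this block is non-negative if $b_{ij}\ge0$. The diagonal blocks then vanish, so the mutations at the elements of $I_k$ commute. We call $\hat B$ an \emph{unfolding} of $B$ if these conditions persist along every sequence of mutations of $B$, where $\mu_k$ acts on $\hat B$ by $\prod_{a\in I_k}\mu_a$. A skew-symmetric matrix is \emph{tubular} if it is of type $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$ or $E_8^{(1,1)}$.

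\begin{theorem}[\cite{FeST12a,FeST12b,FeST12c}]\label{thm:classification}
Every connected tame matrix has the same diagram as a matrix in one of the following families:
\begin{itemize}
\item[(a)] matrices of finite or affine type;
\item[(b)] the matrices $B_T$ of tagged triangulations $T$ of weighted orbifolds;
\item[(c)] skew-symmetric matrices of type $X_6$ or $X_7$;
\item[(d)] matrices of size at least $4$ with a tubular unfolding.
\end{itemize}
\end{theorem}

Family (d) accounts for $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$, which are their own unfoldings. It also accounts for the diagrams $F_4^{(*,+)}$, $F_4^{(*,*)}$, $G_2^{(*,+)}$ and $G_2^{(*,*)}$, whose unfoldings are given in \cite[Section 6]{FeST12b}.

\subsection{Finite type, affine type and weighted orbifolds}

\begin{proposition}\label{prop:ab}
If $B$ belongs to family {\rm(a)} or {\rm(b)}, then $Z(B)$ contains no general vector.
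\end{proposition}

\begin{proof}
In finite type, $Z(B)=\{0\}$. Let $B$ be acyclic of affine type. By \cite[Theorem 1.1]{RSt20}, there is an integral linear map $\nu$ such that every non-initial $g$-vector is the image of a positive real root of the associated affine root system. The real roots lie within a bounded distance of the line spanned by the null root $\delta$. Hence $Z(B)\subseteq\bR\nu(\delta)$ by Lemma \ref{lem:Z}(1). So every $Z(B_t)=\eta_t(Z(B))$ is contained in a union of rational lines, and Lemma \ref{lem:Z}(2) applies.

Let $B=B_T$. By Lemma \ref{lem:Z}(1), it suffices to find a linear form with positive rational coefficients which is bounded on the $g$-vectors. We use the weighted sum of shear coordinates from \cite{Y20,Y23b}, where it is computed for curves whose ends are spirals. We refer to \cite[Section 2]{Y23b} for the terminology.

First, let $\Delta$ be an ideal triangulation of a marked surface. Put $\kappa_\gamma=\frac12$ if $\gamma\in\Delta$ is a side of a self-folded triangle, and $\kappa_\gamma=1$ otherwise. We claim that
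\[
\beta(\ell):=\sum_{\gamma\in\Delta}\kappa_\gamma b_{\gamma,\Delta}(\ell)
\]
is bounded as $\ell$ ranges over all non-closed laminates.

Orient $\ell$. In its $j$-th passage through a triangle, it cuts off a corner on its left or on its right, and we record this by $\sigma_j=\pm1$. Attach the number $(\sigma_j-\sigma_{j+1})/2$ to the crossing between passages $j$ and $j+1$, and let $r_\gamma$ be the sum of these numbers over the crossings with $\gamma$. Since $\sigma_j$ is eventually constant along a spiral, the total sum telescopes and $|\sum_\gamma r_\gamma|\le1$. With the appropriate choice of sign for $\sigma_j$, the definition of shear coordinates says that $b_{\gamma,\Delta}(\ell)=r_\gamma$ unless $\gamma$ is the inner side of a self-folded triangle.

Consider a self-folded triangle with loop $\gamma$, inner side $\gamma'$ and enclosed puncture $q$. A segment of $\ell$ which enters and leaves it crosses $\gamma,\gamma',\gamma$, and turns the same way before and after $\gamma'$. So only the ends of $\ell$ contribute to $r_{\gamma'}$, and $|r_{\gamma'}|\le2$. By definition, $b_{\gamma',\Delta}(\ell)$ is the coordinate at $\gamma$ of the laminate obtained by reversing the spirals at $q$. This affects at most two crossings with $\gamma$, so $|b_{\gamma',\Delta}(\ell)-r_\gamma|\le2$. Hence the contribution of $\gamma$ and $\gamma'$ to $\beta(\ell)$ differs from $r_\gamma+r_{\gamma'}$ by at most $3$. Thus $|\beta(\ell)|\le1+3|\Delta|$, which proves the claim.

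Now each $g$-vector of $\cA(B_T)$ is $-b_{T^*}(\ell)$ for a non-closed laminate $\ell$, where $T^*$ is $T$ regarded on the orbifold with inverted weights \cite[Lemma 8.6]{FeT17}. By \cite[(2.1)]{Y23b}, $b_{T^*}(\ell)$ is read off from the shear coordinates of a non-closed laminate $\ell'$ with respect to a fixed ideal triangulation $\Delta$ of the associated marked surface. A non-pending arc has the coordinate of the corresponding arc of $\Delta$. A pending arc has the sum, or half the sum, of the coordinates of the two sides of the corresponding self-folded triangle, according to its weight. Therefore $\beta(\ell')=\langle w,b_{T^*}(\ell)\rangle$ for a fixed $w\in\{\frac12,1\}^n$, and $\langle w,-\rangle$ is the required form.
\end{proof}

\subsection{Types $X_6$ and $X_7$}

The quiver $X_7$ has vertices $0,\ldots,6$ and consists of the three oriented triangles
\begin{equation}\label{eq:X7}
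0\to1\rightrightarrows2\to0,\qquad0\to3\rightrightarrows4\to0,\qquad0\to5\rightrightarrows6\to0.
\end{equation}
It is isomorphic to its opposite. Up to isomorphism, its mutation class consists of $X_7$ and $\mu_0X_7$ \cite{DO08}. Deleting the vertex $5$ gives $X_6$.

\begin{proposition}\label{prop:X}
\leavevmode
\begin{enumerate}
\item If $B$ is of type $X_7$, then its kernel is spanned by a vector $w\in\bZ_{>0}^7$ such that $\langle w,g(x)\rangle\in\{1,2\}$ for all cluster variables $x$.
\item If $B$ is of type $X_6$, then $-\be_1,\ldots,-\be_6$ are $g$-vectors, and there is $w\in\bZ_{>0}^6$ such that $|\langle w,g(x)\rangle|\le2$ for all cluster variables $x$.
\end{enumerate}
In both cases, $Z(B)\subseteq w^\perp$.
\end{proposition}

The inclusion of $\cF(B)$ in a half-space, which follows from (1), is due to Seven \cite{Se14}.

\begin{proof}
(1) Suppose that the kernel of $B$ is spanned by a primitive integer vector $w$, and put $w_t:=G_t^{\mathsf T}w=(\langle w,g_{i;t}\rangle)_i$. By Theorem \ref{thm:basic}(1), $w_t$ is primitive and $w_t^{\mathsf T}B_t=0$. Since mutation preserves the rank, $w_t$ spans the kernel of $B_t$.

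For the quiver \eqref{eq:X7}, the equations at the vertices $1,\ldots,6$ say that each of the last six entries of a kernel vector is half of the first. So the kernel is spanned by $(2,1,1,1,1,1,1)$. Mutation at $0$ replaces the entry $2$ by $-2+3=1$. Thus every matrix of type $X_7$ has a one-dimensional kernel, spanned by a primitive vector $w$ with entries in $\{1,2\}$. For this $w$ and any $t$, the entries of $w_t$ lie all in $\{1,2\}$ or all in $\{-1,-2\}$. The vectors at adjacent vertices share six entries, so the first case always holds.

(2) We have $B=\tilde B_J$, where $\tilde B$ is of type $X_7$ and $J$ omits one index $k$. Let $\tilde w$ be the vector given by (1), and put $w=\pi_J(\tilde w)$. The root is a Bongartz completion of $\{x_k\}$. By Lemma \ref{lem:link}, each $g$-vector $g$ of $\cA(B)$ is $\pi_J(\tilde g)$ for a $g$-vector $\tilde g$ of $\cA(\tilde B)$ lying in a common cone with $\be_k$. Sign-coherence gives $\tilde g_k\ge0$, so
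\begin{equation}\label{eq:upper}
\langle w,g\rangle\le\langle\tilde w,\tilde g\rangle\le2.
\end{equation}
The matrix $-\tilde B$ is also of type $X_7$ and has the same kernel. Hence $\langle w,g\rangle\le2$ also holds for the $g$-vectors of $\cA(-B)$.

By \cite{Mi17}, a connected mutation-finite quiver has a maximal green sequence unless it is of type $X_7$ or comes from a once-punctured closed surface. These exceptions have an odd number of vertices. So all matrices $\pm B_t$ have maximal green sequences, and each $-\be_i$ is a $g$-vector of $\cA(\pm B_t)$. The formula in Theorem \ref{thm:basic}(4) gives $\eta_t^{-B}(-v)=-\eta_t^B(v)$, and hence $\eta_t^{-B}(-g_{i;t})=-\be_i$. Therefore $-g_{i;t}$ is a $g$-vector of $\cA(-B)$, and $\langle w,g_{i;t}\rangle\ge-2$. Together with \eqref{eq:upper}, this proves (2).

The last assertion follows from Lemma \ref{lem:Z}(1).
\end{proof}

\subsection{Tubular matrices and their foldings}

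Let $\bX$ be a complex weighted projective line of weight type $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Let $\cD=D^b(\coh\bX)$, let $\tau$ be the Auslander--Reiten translation, and let $\chi$ be the Euler form on $K=K_0(\cD)\otimes\bR$. The \emph{slope} of a nonzero sheaf $E$ is $\deg E/\rk E\in\mathbb{Q}\cup\{\infty\}$. We use the following facts from \cite{GL87,LM93} (see also \cite[Section 2]{BG12}).
\begin{itemize}
\item[(T1)] The category $\coh\bX$ is hereditary, and $\Ext^1(E,F)$ is dual to $\Hom(F,\tau E)$. The functor $\tau$ preserves slopes. There are no nonzero maps from an indecomposable sheaf to an indecomposable sheaf of smaller slope.
\item[(T2)] An indecomposable rigid sheaf $E$ has $\chi([E],[E])=1$. There are finitely many such sheaves of each slope.
\item[(T3)] The form $\chi(u,u)$ is positive semi-definite, and its zero set is a rational plane $R\subset K$ fixed pointwise by $\tau$. On $R$, the form $\chi$ is skew-symmetric and non-degenerate, and $(\rk,\deg)\colon R\to\bR^2$ is bijective.
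\item[(T4)] There is a tilting bundle. After twisting it by a line bundle, the slopes of its summands avoid any prescribed value.
\end{itemize}

The cluster-tilting objects of the cluster category $\cC=\cD/\tau^{-1}[1]$ are the tilting sheaves. They form a cluster structure and are connected by mutations \cite{BKL10}. Every tubular matrix $B$ is the exchange matrix of a basic tilting sheaf $T=T_1\oplus\cdots\oplus T_n$ on some $\bX$, and the clusters of $\cA(B)$ correspond to the basic tilting sheaves \cite[Theorem 1.1]{BG12}. The $g$-vector corresponding to an indecomposable rigid sheaf $E$ is its \emph{index} \cite{DK08}. This is the vector $\ind_TE\in\bZ^n$ of multiplicities of the $T_i$ in $[P_0]-[P_1]$, where $P_1\to P_0\to E\to P_1[1]$ is a triangle in $\cC$ with $P_0,P_1\in\operatorname{add}T$. The sign convention for $B$ does not matter, because the tubular mutation classes are stable under $B\mapsto-B$.

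For an irrational number $\theta$, write $T=T_<\oplus T_>$, where the summands of $T_<$ have slopes less than $\theta$ and those of $T_>$ have slopes greater than $\theta$. Put
\[
T^\theta:=T_<\oplus\tau T_>[-1]\in\cD.
\]
Its summands $T_i^\theta$ are isomorphic to the $T_i$ in $\cC$.

\begin{lemma}\label{lem:index}
The object $T^\theta$ is a tilting complex. Let $L_\theta\colon K\to\bR^n$ be the coordinate map for the basis $[T_1^\theta],\ldots,[T_n^\theta]$.
\begin{enumerate}
\item If the slope of an indecomposable rigid sheaf $E$ is greater than all slopes in $T_<$ and less than all slopes in $T_>$, then $\ind_TE=L_\theta[E]$.
\item The plane $L_\theta(R)$ contains no general vector.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Hom(T_>,T_<[i])=0$ for all $i$, and so $\Hom(T_<,\tau T_>[i])=0$ for all $i$ by duality. Also $\Hom(\tau T_>,T_<)=0$ by (T1). Hence $\Hom(T^\theta,T^\theta[i])=0$ for $i\neq0$. The summands of $T$ can be ordered into a full exceptional sequence with those of $T_>$ at the end. Moving these to the front by the Serre functor $\tau[1]$ gives another full exceptional sequence. Thus $T^\theta$ generates $\cD$ and is a tilting complex.

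(1) By (T1), the spaces $\Ext^1(T_<,E)$, $\Hom(\tau T_>,E)$ and $\Ext^1(E,\tau T_>)$ vanish. Therefore
\[
\Hom(T^\theta,E[i])=0\quad(i\ne0),\qquad\Hom(E,T^\theta[i])=0\quad(i\ge2).
\]
Put $A=\End T^\theta$. Under the equivalence $\cD\simeq D^b(\operatorname{mod}A)$, the sheaf $E$ becomes a module $M$ of finite projective dimension with $\Ext^i_A(M,A)=0$ for $i\ge2$. So $M$ has projective dimension at most $1$. This gives a triangle $P_1\to P_0\to E\to P_1[1]$ in $\cD$ with $P_0,P_1\in\operatorname{add}T^\theta$. Its image in $\cC$ computes the index.

(2) For nonzero $a\in\bR^n_{\ge0}$ and $u=\sum_ia_i[T_i^\theta]$, we have $\chi(u,u)=\sum_{i,j}a_ia_j\dim\Hom(T^\theta_i,T^\theta_j)>0$. Thus the rational plane $L_\theta(R)$ meets $\bR_{\ge0}^n$ only in $0$. By Gordan's theorem, it is orthogonal to a positive integer vector.
\end{proof}

\begin{proposition}\label{prop:d}
If $B$ belongs to family {\rm(d)}, then $Z(B)$ is contained in a countable union of linear subspaces of dimension at most $2$, and it contains no general vector.
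\end{proposition}

\begin{proof}
First let $B$ be tubular, with tilting sheaf $T$. There are only finitely many distinct maps $L_\theta$. By Lemmas \ref{lem:Z}(2) and \ref{lem:index}(2), it is enough to show that every nonzero $v\in Z(B)$ lies in some $L_\theta(R)$ or on a rational line.

Write $v=\lim_m\sum_ia_{i,m}\ind_TE_{i,m}$, where $\bigoplus_iE_{i,m}$ is a tilting sheaf and $0\le a_{i,m}\to0$. By \eqref{eq:norm}, we may assume that each $v^{(i)}=\lim_ma_{i,m}\ind_TE_{i,m}$ exists. Let $I=\{i\mid v^{(i)}\ne0\}$ and $i\in I$. No sheaf occurs infinitely often in $(E_{i,m})_m$, so no slope does, by (T2). Hence for large $m$ the slope of $E_{i,m}$ is finite and is not the slope of a summand of $T$. By Lemma \ref{lem:index}(1), after passing to a subsequence, $\ind_TE_{i,m}=L_{\theta_i}[E_{i,m}]$ for a fixed $\theta_i$. Thus
\[
u_i:=\lim_{m\to\infty}a_{i,m}[E_{i,m}]
\]
exists and is nonzero. We have $\chi(u_i,u_i)=\lim a_{i,m}^2=0$, so $u_i\in R$. Since $\Ext^1(E_{i,m},E_{j,m})=0$, we also have $\chi(u_i,u_j)\ge0$ for all $i,j\in I$. By (T3), all $u_i$ lie on a single line $N\subset R$. Let $\theta\in\bR\cup\{\infty\}$ be the value of $\deg/\rk$ on $N$. For each $i\in I$, the slope of $E_{i,m}$ tends to $\theta$ in the real projective line.

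If $\theta$ is irrational, then we can take $\theta_i=\theta$ for all $i\in I$, and $v=L_\theta(\sum_{i\in I}u_i)\in L_\theta(R)$.

Otherwise $N$ is rational. By (T4), there is a tilting bundle $T'$ with no summand of slope $\theta$. Let $t$ be a corresponding vertex. Since $\eta_t$ is continuous and is linear on each $g$-vector cone,
\[
\eta_t(v)=\sum_{i\in I}\lim_{m\to\infty}a_{i,m}\ind_{T'}E_{i,m}.
\]
We apply Lemma \ref{lem:index}(1) to $T'$. If $\theta$ is finite, then a single coordinate map $L$ computes all these indices for large $m$. If $\theta=\infty$, then they are computed by the coordinate map $L$ of $T'$ or by that of $\tau T'[-1]$, and the latter equals $-L$ on $R$. In both cases $\eta_t(v)\in L(N)$. Hence $v$ lies on a rational line.

Now let $\hat B=(\hat b_{aa'})$ be a tubular unfolding of $B$. Define an injective linear map $\iota$ by $\iota(v)_a=v_i/|I_i|$ for $a\in I_i$. The entries of the $I_i\times I_k$ block of $\hat B$ are all non-negative or all non-positive. By skew-symmetry, each of its rows has sum $-b_{ki}$. Summing the whole block in two ways gives $-|I_i|b_{ki}=|I_k|b_{ik}$. Thus for $a\in I_i$,
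\[
\frac{1}{|I_k|}\sum_{a'\in I_k}[\pm\hat b_{aa'}]_+=\frac{1}{|I_i|}[\pm b_{ik}]_+.
\]
It follows that $\iota\circ\eta_k^B=\hat\eta_k\circ\iota$, where $\hat\eta_k$ is the composite of the maps of Theorem \ref{thm:basic}(4) for the mutations of $\hat B$ at the elements of $I_k$. The same holds after any sequence of mutations. As $\iota$ preserves non-negativity, we get $\iota(Z(B))\subseteq Z(\hat B)$. Since $\iota$ is injective and sends general vectors to general vectors, both assertions pass from $\hat B$ to $B$.
\end{proof}

\section{Denseness of $g$-vector cones}\label{sec:dense}

\subsection{Proof of Theorem \ref{thm:closure}(1), (2) and Theorem \ref{thm:general}(1)}

To apply Theorem \ref{thm:reduction}, we must know that matrices of half-space type do not occur inside larger connected tame matrices. This is provided by the following special case of the classification of Felikson and Tumarkin.

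\begin{theorem}[{\cite[Theorem 1.10]{FeT24}}]\label{thm:maximal}
Let $B$ be of half-space type. If a nonzero integer row is appended to $B$ as a coefficient row, then the resulting extended exchange matrix has an infinite mutation class.
\end{theorem}

The rows of $G_t^{-1}$ are sign-coherent integer vectors, so a general vector of $C(\bx_t)$ lies in its interior. Also, the non-general vectors form a countable union of hyperplanes. Thus for Theorem \ref{thm:general}(1) it is enough to show that the general vectors of $\overline{\cF(B)}$ belong to $\cF(B)$. We prove this together with Theorem \ref{thm:closure}(1), (2) by induction on $n$.

The case $n=1$ is clear. Let $n\ge2$. By Lemma \ref{lem:Z}(3), we may assume that $B$ belongs to one of the families of Theorem \ref{thm:classification}.

Let $B'$ be obtained from some $B_t$ by deleting an index $k$, and let $(B_t)_J$ be a connected component of $B'$. This component is tame. The row $(b_{kj;t})_{j\in J}$ is nonzero because $B_t$ is connected. Appending it to $(B_t)_J$ gives a matrix with a finite mutation class, because $B_t$ is tame. By Theorem \ref{thm:maximal}, $(B_t)_J$ is not of half-space type. By induction, $\cF((B_t)_J)$ contains all general vectors of $\bR^J$. Taking the product over the components, we see that $\cF(B')$ contains all general vectors of $\bR^{n-1}$.

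So Theorem \ref{thm:reduction} applies to $B$. By Propositions \ref{prop:ab}, \ref{prop:X} and \ref{prop:d}, $Z(B)$ contains no general vector. Hence every general vector of $\overline{\cF(B)}$ lies in $\cF(B)$.

It remains to determine the closure. It is given by \cite{Re14,RS18} for family (a), and by \cite[Theorem 1.1]{Y23b} for family (b). For the other two families, we use that the boundary of $\overline{\cF(B)}$ lies in $Z(B)$. This implies that a connected subset of $\bR^n\setminus Z(B)$ which meets $\cF(B)$ is contained in $\overline{\cF(B)}$.

In family (c), we apply this to the two open half-spaces bounded by $w^\perp$, with $w$ as in Proposition \ref{prop:X}. In type $X_6$, they contain the $g$-vectors $\be_1$ and $-\be_1$, so $\overline{\cF(B)}=\bR^6$. In type $X_7$, all $g$-vectors lie in the positive one, so $\overline{\cF(B)}=\{v\mid\langle w,v\rangle\ge0\}$.

In family (d), we have $n\ge4$. By Proposition \ref{prop:d}, $Z(B)$ lies in a countable union of subspaces of codimension at least $2$. The complement of such a union is path-connected and dense. In particular, it meets the positive orthant. Therefore $\overline{\cF(B)}=\bR^n$.\qed

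\subsection{Proof of Theorem \ref{thm:closure}(3) and Theorem \ref{thm:general}(2)}

As in \cite{PY23,Y23a}, we project to rank $2$. For a $2\times2$ matrix $B'$, the set $\cF(B')$ contains $\pm\be_1$ and $\pm\be_2$. Its complement is an open ray if $|b'_{12}b'_{21}|=4$, and contains a non-empty open cone if $|b'_{12}b'_{21}|>4$ (see \cite[Example 1.15]{GHKK18} and \cite[Section 2]{Y23a}).

\begin{proof}[Proof of Theorem \ref{thm:closure}(3)]
Choose $t$ and $J=\{i,j\}$ with $|b_{ij;t}b_{ji;t}|>4$. Put $S=\{x_{k;t}\mid k\notin J\}$ and $z=\sum_{x\in S}g(x)$. Let $Y$ be the convex hull of $\St(S)$, and let $p\colon\bR^n\to\bR^2$ be the map given by Lemma \ref{lem:link} for a Bongartz completion of $S$. Then $p(Y)=\bR^2$. A linear form which is non-negative on $Y$ and vanishes at $z$ vanishes on all $g(x)$ with $x\in S$. So it factors through $p$, and must be zero. Hence $z$ is an interior point of the convex cone $Y$.

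Suppose that $\overline{\cF(B)}$ is convex. Then it contains $Y$, and so $\eta_t(z)=\sum_{k\notin J}\be_k$ is an interior point of $\overline{\cF(B_t)}$. Applying $\pi_J$ and Theorem \ref{thm:completion}(3), we find that $\overline{\cF((B_t)_J)}$ contains a neighborhood of $0$. This contradicts the description in rank $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
By part (1), the set $\overline{\cF(B)}\setminus\cF(B)$ lies in countably many hyperplanes, so its dimension is at most $n-1$. Since $B$ is tame and not of finite type, there are $t$ and $J=\{i,j\}$ with $|b_{ij;t}b_{ji;t}|=4$ \cite[Theorem 1.8]{FZ03}. As $\eta_t$ is bi-Lipschitz, we may assume that $t=t_0$. Let $\rho$ be the open ray missed by $\cF(B_J)$. By Theorem \ref{thm:completion}(3), the half-hyperplane $\pi_J^{-1}(\rho)$ is disjoint from $\cF(B)$. This finishes the proof if $\overline{\cF(B)}=\bR^n$. Otherwise $n\ge3$, and $\overline{\cF(B)}$ is a half-space with a positive normal vector. Taking a coordinate outside $J$ to be large, we see that $\pi_J^{-1}(\rho)$ meets its interior. The intersection has dimension $n-1$.
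\end{proof}

\subsection{Applications}

Since the cones fill the closure up to a null set, we can add up their volumes.

\begin{corollary}\label{cor:sum}
For a connected skew-symmetrizable $n\times n$ matrix $B$, the sum
\[
\sum_{\bx\in\cluster B}\ \prod_{x\in\bx}\frac{1}{\|g(x)\|_1}
\]
over all unordered clusters equals $2^{n-1}$ if $B$ is of half-space type, equals $2^n$ for all other tame $B$, and is less than $2^n$ if $B$ is not tame.
\end{corollary}

\begin{proof}
The unit ball of $\|\cdot\|_1$ is centrally symmetric and has volume $2^n/n!$. By \eqref{eq:norm}, it meets $C(\bx)$ in the simplex with vertices $0$ and $g(x)/\|g(x)\|_1$ for $x\in\bx$. Since $\det G_t=\pm1$, this simplex has volume $\frac1{n!}\prod_{x\in\bx}\|g(x)\|_1^{-1}$. The simplices have disjoint interiors, so the assertion follows from Theorems \ref{thm:closure} and \ref{thm:general}(1).
\end{proof}

\begin{corollary}\label{cor:Jacobian}
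Let $Q$ be a connected quiver whose exchange matrix is tame, and let $W$ be a non-degenerate potential whose Jacobian algebra $\Lambda$ is finite dimensional. Then every general vector lies in the $g$-vector cone of a two-term silting complex of $\Lambda$. In particular, these cones are dense also in types $X_6$ and $X_7$.
\end{corollary}

\begin{proof}
Let $B$ be the exchange matrix of $Q$. By additive categorification, the two-term silting cones of $\Lambda$ cover $\cF(B)$ (see \cite[Section 3]{Y23a}). Likewise, those of $\Lambda^{\rm op}$ cover $\cF(-B)$. The duality $\Hom(-,\Lambda)[1]$ preserves two-term silting complexes and negates $g$-vectors. Hence the cones of $\Lambda$ cover $\cF(B)\cup-\cF(-B)$. If $B$ is of half-space type, then $B$ and $-B$ give the same half-space. Indeed, in type $X_7$ they have the same kernel, and the half-space in \cite{Y23b} does not depend on the orientation of the orbifold. Now apply Theorems \ref{thm:closure} and \ref{thm:general}(1).
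\end{proof}

We close with two examples.

\begin{example}
(1) For the Kronecker quiver, three of the $g$-vector cones are quadrants. The others form two sequences, in each of which the $m$-th cone is spanned by $g$-vectors of norms $2m-1$ and $2m+1$. Corollary \ref{cor:sum} reads
\[
3+2\sum_{m\ge1}\frac1{(2m-1)(2m+1)}=4.
\]

(2) For the quiver \eqref{eq:X7}, we have
\[
\overline{\cF(B)}=\{v\in\bR^7\mid2v_0+v_1+\cdots+v_6\ge0\}.
\]
By Proposition \ref{prop:X}(1), the cones meet the boundary hyperplane only at the origin. They contain every general vector on its positive side, and the sum in Corollary \ref{cor:sum} is $64$.
\end{example}

\end{document}
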